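\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\newcommand{\dd}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\MV}{\operatorname{MinVol}_{\mathrm K}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[Small positive K\"ahler minimal volume]{Projective manifolds of arbitrarily small positive K\"ahler minimal volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In intermediate Kodaira dimension, a type-III solution to the K\"ahler-Ricci flow collapses the volume to zero with bounded curvature. We ask whether a single K\"ahler metric of bounded curvature and sufficiently small volume forces the existence of such a collapse. This is the K\"ahler form of Gromov's gap conjecture for the minimal volume. We prove that it is false in every complex dimension $n\ge7$. In high dimensions it is false even for simply connected manifolds: we construct simply connected projective manifolds of a fixed dimension with K\"ahler metrics of sectional curvature in $[-1,1]$, whose volumes tend to zero and whose second Betti numbers tend to infinity.
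\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the question of \emph{how much of the complex structure of a compact K\"ahler manifold is determined by collapsing with bounded curvature}.

The K\"ahler-Ricci flow is the main source of such collapsing. Let $X$ be an $n$-dimensional compact K\"ahler manifold with $K_X$ semi-ample. A solution to
\begin{equation}\label{nkrf}
\partial_t\omega(t)=-Ric(\omega(t))-\omega(t),\qquad t\in[0,\infty),
\end{equation}
is of type III if its curvature is uniformly bounded, and of type IIb otherwise. The type does not depend on the initial metric \cite{Zys20,WoZz}, and Tosatti and Y.G. Zhang \cite{ToZyg} determined it except when the semi-ample fibration has singular fibers and its general fiber is covered by a torus. For projective $X$ with $0<kod(X)<n$, Yashan Zhang \cite{Zys26} recently proved that type III occurs exactly when the semi-ample fibration of some finite \'etale cover is a submersion whose fibers are \'etale quotients of tori.

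Following Gromov \cite{Gr}, define the \emph{K\"ahler minimal volume} of a compact complex manifold of K\"ahler type by
$$\MV(X)=\inf\{\Vol(X,\omega)\ :\ \omega\text{ is a K\"ahler metric on $X$ with }|\sec_\omega|\le1\}.$$
If $kod(X)<n$, the volume tends to zero along \eqref{nkrf}, so a type-III solution gives $\MV(X)=0$. One would like to recognize this kind of collapsing from one metric, with a threshold depending only on the dimension:\\

\begin{itemize}
\item[($\star$)]\,\,\emph{Is there $\varepsilon(n)>0$ such that $\MV(X)<\varepsilon(n)$ implies $\MV(X)=0$?}\\
\end{itemize}

With all Riemannian metrics in place of K\"ahler metrics, this is Gromov's gap conjecture \cite{Gr}; see \cite{Ro93} for real dimension four, and \cite{CR,Ro02} for related work. There are several reasons to expect a positive answer to ($\star$). The volume is bounded below by a dimensional constant if some Chern number of $X$ is nonzero, or if $X$ is of general type. Chen, Xiong and L. Zhang \cite{CXZ} proved the corresponding gap for a lower bound on the Chern scalar curvature when $X$ is K\"ahler and $K_X$ is nef. Moreover, Fang and Rong \cite{FR} (see also \cite[Theorem 3.8]{Ro02}) showed that symplectic manifolds with finite fundamental group cannot collapse with bounded curvature \emph{and bounded diameter}, and so have finitely many diffeomorphism types under these two bounds.\\

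Our first main result answers ($\star$) in the negative.

\begin{thm}\label{thm-gap-a}
For every $n\ge7$ there are $n$-dimensional projective manifolds $X_i$ with semi-ample canonical line bundle such that
$$\MV(X_i)>0\quad\text{for all }i,\qquad \lim_{i\to\infty}\MV(X_i)=0.$$
Every solution to \eqref{nkrf} on $X_i$ is of type IIb.
\end{thm}

The manifolds of Theorem \ref{thm-gap-a} fiber over curves of high genus, and one might hope that small volume at least forces a nontrivial fundamental group. Our second main result shows that it does not.

\begin{thm}\label{thm-sc-a}
For every $n\ge1327$ there are $n$-dimensional simply connected projective manifolds $X_i$ with semi-ample canonical line bundle, and K\"ahler metrics $\omega_i$ on them, such that
$$|\sec_{\omega_i}|\le1,\qquad \Vol(X_i,\omega_i)\to0,\qquad b_2(X_i)\to\infty.$$
Moreover $\MV(X_i)>0$, and every solution to \eqref{nkrf} on $X_i$ is of type IIb.
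\end{thm}

Thus both conclusions of Fang and Rong fail, even for projective manifolds, when the diameter bound is replaced by an arbitrarily small upper bound on the volume.

\begin{rem}
The bound $1327$ is only what our crude estimates give. We do not settle ($\star$) for $n\le6$. The positivity statements concern K\"ahler metrics for the given complex structure, and we make no claim about Gromov's original conjecture.
\end{rem}

The examples are abelian fibrations with singular fibers. The rational curves in these fibers have area at least $4\pi$, and this keeps $\MV$ positive. They do not prevent us from dividing the fibers by a group of $p^2$ translations, provided that the group acts freely on the abelian part of every singular fiber. Such a group exists only after a base change of degree polynomial in $p$. On the $k$-th fiber power we gain the factor $p^{-2k}$ and pay for the base change only once, so the volume tends to zero if $k$ is large. The difficulty is that the group fails to be of this kind at some of the cusps of the new base. We use Eisenstein series to cut out a hypersurface which avoids these cusps and has uniformly bounded geometry.

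The toric degenerations used below are Mumford's \cite{Mu72}, the semi-flat forms are those of \cite{GTZ}, the Eisenstein series are of Klingen's type \cite{Kl}, and the cone potential is Guenancia's \cite{Gu}. For Theorem \ref{thm-sc-a} we replace the fibration by a torsor under it. The related interplay between fundamental groups and Brauer groups of dual abelian fibrations occurs in \cite{GP,Sc}.

\subsection*{Organization} Section \ref{sect-general} constructs a class of abelian fibrations and estimates their K\"ahler minimal volume from both sides. Theorems \ref{thm-gap-a} and \ref{thm-sc-a} are deduced in Sections \ref{sect-gap} and \ref{sect-sc}. Appendix A contains an estimate for metrics on branched covers, which is needed only for Theorem \ref{thm-sc-a}.

\section{General results on degenerating abelian fibrations}\label{sect-general}
Fix $g\in\{2,3\}$ and $k\ge1$. Positive constants $c,C$ may depend on $g$, $k$ and the fixed choices of Subsection \ref{sub-base}. They never depend on the prime $p$ or on the groups introduced in Subsection \ref{sub-main}.

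\subsection{A local model}\label{sub-local}
Let $L=\Z^{2g}$ and $V=L\otimes\R$, with points $v=(r,s)\in\R^g\times\R^g$. Let $\theta=\sum dr_i\wedge ds_i$, and write $\langle\,,\rangle$ for $\theta$ as a bilinear form. Put $T_\delta v=v+\langle v,\delta\rangle\delta$. ``Primitive'' will always mean primitive in $L$. Let $\Gamma\subset\Sp(L)$ be the principal congruence subgroup of level $3$.

Let $\mathfrak h_g$ be the Siegel upper half space, and write $Y=\im\tau$ for $\tau\in\mathfrak h_g$. We identify $\mathfrak h_g\times V$ with $\mathfrak h_g\times\C^g$ by $Z=r+\tau s$. The group $V\rtimes\Sp(V)$ acts holomorphically and preserves $\theta=\dd(s^tYs)$, which is semipositive, and positive on the fibers. The Hodge norm is $\|v\|^2=\bar Z^tY^{-1}Z$.

Given a primitive $\delta$, choose a symplectic basis of $L$ in which $\delta=(e_1,0)$. Then $T_\delta$ fixes $Z$ and adds $1$ to $\tau_{11}$. Write
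$$\tau=\begin{pmatrix}\tau_{11}&b^t\\ b&\tau'\end{pmatrix},\quad Y'=\im\tau',\quad Z=(\zeta,\eta),\quad z=e^{2\pi\sqrt{-1}\tau_{11}/3},\quad w=e^{2\pi\sqrt{-1}\zeta},$$
and introduce the basis-independent functions
$$S=\frac{4\pi}{3\|\delta\|^2},\qquad u=3\langle\delta,v\rangle.$$
Since $\|\delta\|^{-2}=Y_{11}-\im b^t\,Y'^{-1}\im b$, we have
\begin{equation}\label{eq-Su}
e^{-S}=|z|^2e^{a},\qquad e^{-Su}=|w|^2e^{a'},\qquad 6\pi s^tYs=\tfrac12Su^2+6\pi\im\eta^t\,Y'^{-1}\im\eta,
\end{equation}
where $a=\frac{4\pi}3\im b^t\,Y'^{-1}\im b$ and $a'=4\pi\im b^t\,Y'^{-1}\im\eta$.

On $\mathfrak h_g\times V^k$ we have $k$ copies $w_j,\eta_j,u_j,a'_j$ of these functions. From now on $w,\eta,u,a'$ denote the $k$-tuples. Let $\alpha$ range over the linear forms $u_j$ and $u_i-u_j$ ($i<j$) on $\R^k$. The hyperplanes $\{\alpha=m\}$, $m\in\Z$, cut $\R^k$ into unimodular simplices, called alcoves. The cones over the alcoves placed at height one define a smooth toric variety $\mathcal T$, locally of finite type, with characters $w_1,\dots,w_k,z$. Put
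$$\mathcal V=\{(z,b,\tau'):|z|^2e^a<1\},\qquad \mathcal U=\{|z|^2e^a<1\}\subset\mathcal T\times\C^{g-1}\times\mathfrak h_{g-1}\times\C^{(g-1)k}.$$
Then $\mathcal U\to\mathcal V$ extends $(\mathfrak h_g\times V^k)/((\Z\delta)^k\rtimes\langle T_\delta^3\rangle)$ across $\{z=0\}$.

The stabilizer of $\delta$ in $\Gamma$ acts on $\mathcal U$, because it multiplies $z$ and the $w_j$ by units. So does the group of translations
$$\mathcal K_\delta=\{v\in V^k:3\langle\delta,v_j\rangle\in\Z\text{ for all }j\},$$
which shifts the alcoves by integer vectors. By Mumford's construction \cite{Mu72}, $L^k/(\Z\delta)^k$ acts properly on $\mathcal U$, with quotient proper over $\mathcal V$. The same holds for $\mathcal K_\delta/(\Z\delta)^k$, as $\mathcal K_\delta/L^k$ is compact.

Each $\alpha$ defines a map $V^k\to V$. Set $\Theta=6\pi\sum_\alpha\alpha^*\theta$.

\begin{prop}\label{prop-cap}
For every $S_0>0$ there is a smooth closed real $(1,1)$-form $\Theta_\delta$ on $\mathcal U$ which equals $\Theta$ where $S\le S_0$ and is positive on the kernel of the differential of $\mathcal U\to\mathcal V$. It is invariant under $\mathcal K_\delta$ and the stabilizer of $\delta$, and it depends only on $\pm\delta$.
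\end{prop}

\begin{proof}
For $x\in\R$ put
$$\Psi(S,x)=\sum_{m\ge0}\log(1+e^{-S(m+x)})+\sum_{m\ge1}\log(1+e^{-S(m-x)}).$$
Then $\Psi(S,x+1)=\Psi(S,-x)=\Psi(S,x)+Sx$. Hence $R(S,x)=\Psi(S,x)-\frac12S(x^2-x)$ is even and $1$-periodic in $x$. Choose a smooth $\chi:\R\to[0,1]$ which is $0$ for $S\le S_0$ and $1$ for $S\ge S_0+1$, and define
$$\Theta_\delta=\Theta+\dd\Big(\chi(S)\sum_\alpha R(S,\alpha(u))\Big).$$
The invariance is clear. Let $\Theta^1$ be the same form with $\chi\equiv1$. On a fiber with $z\ne0$ the form $\Theta_\delta$ is a convex combination of $\Theta$ and $\Theta^1$, so it suffices to treat $\Theta^1$.

Fix an alcove. Let $M_{\alpha,m}$ be that one of the monomials $(w^\alpha z^{-m})^{\pm1}$ which is regular on its toric chart. By \eqref{eq-Su}, a potential of $\Theta^1$ is
$$\sum_{\alpha,m}\log\big(1+e^{\pm(\alpha(a')-ma)}|M_{\alpha,m}|^2\big)+6\pi\sum_\alpha\im\alpha(\eta)^t\,Y'^{-1}\im\alpha(\eta)$$
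plus a linear combination of $S,Su_1,\dots,Su_k$. The series converges smoothly since $|z|^2e^a<1$. By \eqref{eq-Su}, $\dd S$ and $\dd(Su_j)$ also extend smoothly. Hence $\Theta^1$ is smooth on $\mathcal U$.

On a slice where $(b,\tau')$ is constant, $a$ is constant and $a'$ is pluriharmonic. So each logarithm has the form $\log(1+|h|^2)$ with $h$ holomorphic. The $k+1$ functions $h$ belonging to the walls of the alcove form, together with $\eta$, a coordinate system on the slice. Therefore $\Theta^1$ is positive on the slice, whose tangent spaces contain the kernel in question.
\end{proof}

Fix an orthogonal decomposition $L=L_0\oplus L_1$ with $L_0$ of rank two. For a prime $p\ge5$ put
$$q=p^2,\qquad\Lambda=p^{-1}L_0\oplus L_1,\qquad\Lambda^\vee=pL_0\oplus L_1.$$
If $\delta\in\Lambda^\vee$ is primitive, then its $L_1$-component is not divisible by $p$, so
\begin{equation}\label{eq-good}
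\langle\delta,\Lambda\rangle\subset\Z,\qquad\Lambda\cap\R\delta=\Z\delta.
\end{equation}
In this case $\Lambda^k/(\Z\delta)^k$ is a torsion-free discrete cocompact subgroup of $\mathcal K_\delta/(\Z\delta)^k$, and it acts freely on $\mathcal U$. We call the manifold $\mathcal U/\Lambda^k$, which is proper over $\mathcal V$, the \emph{standard degeneration}.

\subsection{A lower bound for the volume}

\begin{prop}\label{prop-lower}
Let $f:X\to B$ be a fibration of an $n$-dimensional compact K\"ahler manifold, with $K_X=f^*A$ for an ample line bundle $A$. Suppose that the general fiber is the torus $V^k/\Lambda^k$, and that the monodromy group is a finite index subgroup of $\Gamma$ acting diagonally. Suppose also that, over some disc in $B$, $f$ is the restriction of a standard degeneration to a disc crossing $\{z=0\}$ transversally. Then
$$\MV(X)\ge c(n)\,A^{\dim B}\,p^{-2k}>0,$$
and every solution to \eqref{nkrf} on $X$ is of type IIb.
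\end{prop}

\begin{proof}
The singular fiber contains rational curves on which $K_X$ is trivial, so the last claim is \cite[Proposition 1.4]{ToZyg}.

Let $\omega$ be K\"ahler with $|\sec_\omega|\le1$. The monodromy is Zariski dense in $\Sp(V)$. So the class of $\omega$ on a general fiber is $\theta\otimes P$ for a positive definite symmetric form $P$ on $\R^k$. We claim that $P(\xi,\xi)\ge4\pi$ for all nonzero $\xi\in\Z^k$.

Work over the disc, where $X$ is the quotient of a simply connected part of $\mathcal U$. Choose $\delta^*\in L$ with $\langle\delta,\delta^*\rangle=1$. The deck transformation $\delta^*\otimes\xi$ is represented by a straight loop in a smooth fiber. It is also represented by the following loop in the singular fiber. Take a generic segment from an alcove to its translate by $3\xi$. For each wall that it crosses, follow an arc in the corresponding invariant $\PP^1\subset\mathcal T$ from one torus fixed point to the other. Then close up by a path along which only $\eta$ varies.

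Sweep the two loops by the circle of translations $\R\delta\otimes\xi/\Z\delta\otimes\xi$. We get two homologous tori. The integral of $\omega$ over the first is $\pm P(\xi,\xi)$. The second covers the rational curve of each wall $\{\alpha=m\}$ that was crossed $|\alpha(\xi)|\ge1$ times, always with the same orientation, and the closing path sweeps no area. At least one wall is crossed. By the Gauss equation and the Gauss-Bonnet theorem, each rational curve has area at least $4\pi$. The claim follows.

Minkowski's theorem now gives $\det P\ge c(n)$. So the fiber volume, which is $p^{-2k}(\det P)^g$, is at least $c(n)p^{-2k}$. Finally $|Ric(\omega)|\le C(n)$ gives
$$C(n)\int_X\omega^n\ge\int_X(-Ric(\omega))^{\dim B}\wedge\omega^{gk}=(2\pi)^{\dim B}A^{\dim B}\int_{\text{fiber}}\omega^{gk}.\qedhere$$
\end{proof}

\subsection{A fixed base}\label{sub-base}
We use the following Lefschetz theorem \cite[Part II, Section 1.2]{GM}. Let $\Phi:U\to\PP^l$ be an algebraic map with finite fibers from a smooth connected variety of dimension $e$. Then the preimage of a small neighborhood of any hyperplane induces an isomorphism onto $\pi_i(U)$ for $i<e-1$, and a surjection for $i=e-1$. For a general hyperplane the neighborhood may be replaced by the hyperplane itself.

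Let $\mathcal A^*$ be the Satake compactification of $\Gamma\backslash\mathfrak h_g$, and $\lambda$ its ample Hodge line bundle. Let $\mathcal A'$ be the smooth partial compactification by degenerations of rank one \cite{Mu83}. Near its boundary, $\mathcal A'$ is locally isomorphic to $\mathcal V$ near $\{z=0\}$. The map $\mathcal A'\to\mathcal A^*$ is proper onto its image, and it contracts the abelian varieties $\{z=0,\ \tau'=\text{const}\}$.

Intersect $g(g-1)/2$ general members of a large even multiple of a very ample power of $\lambda$. The intersection misses the deeper boundary strata, and meets each rank one stratum transversally in finitely many points. Its preimage $W_0\subset\mathcal A'$ is therefore a projective manifold of dimension $g$. Its boundary $E=E_1\sqcup\dots\sqcup E_N$ is a disjoint union of abelian varieties, and we can arrange that $N$ is even and $N\ge2k+10$. By \eqref{eq-Su}, $-E|_{E_j}$ is six times a principal polarization, so it is ample and free. By the Lefschetz theorem, $\pi_1(W_0\setminus E)=\Gamma$.

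For a sufficiently ample line bundle $H$ on the contraction of $E$, the bundle $H-E$ is ample and free. Indeed, freeness along $E$ follows from Kodaira's vanishing of $H^1(H-2E)$, and freeness elsewhere is clear.

We now define $W,D,F,H$ in the two cases.

\emph{If $g=2$}, put $W=W_0$, $D=\emptyset$, $F=\{1\}$ and $H=m\lambda$.

\emph{If $g=3$}, choose a general pencil in a large multiple of $\lambda$, and blow up its base curve to obtain $t:W\to\PP^1$. The $E_j$ lie over distinct points $t_j$. By freeness and Bertini's theorem, $t^*(t_j)=E_j+D_j$ with $D_j$ smooth and transverse to $E_j$. Put $D=\sum D_j$, $\Sigma=\sum t_j$, and
$$F=\pi_1(\PP^1\setminus\Sigma)=\langle c_1,\dots,c_N\mid c_1\cdots c_N=1\rangle,\qquad H=m\big(\lambda+t^*(K_{\PP^1}+\Sigma)\big).$$

In both cases set $W^\circ=W\setminus(E\cup D)$. Then
$$\pi_1(W^\circ)=\Gamma\times F.$$
For $g=3$ this holds because $t$ has a section, so that $\pi_1(\text{general fiber})\to\pi_1(W^\circ)\to F\to1$ is exact \cite[Lemma 1.5]{No}, and the first group maps isomorphically to $\Gamma$ by the Lefschetz theorem.

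We fix an even integer $m>2g$, so large and divisible that the following hold.
\begin{itemize}
\item $H-E$ is ample and free on $W$.
\item $K_W+\epsilon D+H-E$ is ample for all $\epsilon\in[0,1]$. This is possible because $K_W$ and $D$ both restrict to $-E$ on $E$.
\item There is a Siegel cusp form $\psi$ of degree $g-1$, level one and weight $m$, which does not vanish at the points $\tau'$ belonging to $E_1,\dots,E_N$.
\end{itemize}
Fix also a section $s_0$ of $H-E$ such that $\{s_0=0\}+E+D$ has simple normal crossings. Let $\sigma$ be the canonical section of $\mathcal O(E)$.

For $g=3$, regard $F$ as a Fuchsian group. For a cusp $x$ of $F$, let $c_x$ be the positive generator of its stabilizer. For $g=2$ we use a single formal cusp $x$, with $c_x=1$. A \emph{pair} is a couple $(\pm\delta,x)$ with $\delta$ primitive.

Let $\widetilde W$ be the universal cover of $W^\circ$. Fix small disjoint connected neighborhoods $U_j$ of the $E_j$, on which $S$ is a well-defined function, and fix $S_0$ so that $\{S\ge S_0\}$ is compact in each $U_j$. Every component of the preimage of $U_j$ in $\widetilde W$ determines a pair, such that the meridians of $E_j$ and $D_j$ act on it by $(T_\delta^3,c_x)$ and $(1,c_x)$ respectively. We call these \emph{cusp pairs}. The cusp pairs over $E_j$ form one $\Gamma\times F$-orbit. Every $\pm\delta$ occurs in a cusp pair, since $W_0$ meets every rank one stratum.

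\subsection{Fibrations of bounded curvature}\label{sub-main}
Let $\mathcal G$ be a subgroup of $((p^{-2}L)^k\rtimes\Gamma)\times F$, with elements written $(v,\gamma,h)$. Assume that its subgroup of pure translations is $\Lambda^k$, and that its image $\Delta\subset\Gamma\times F$ has finite index $d$. Suppose given a $\Delta$-invariant set of pairs, called \emph{good}, which contains at least one cusp pair. We call these data \emph{admissible} if:
\begin{itemize}
\item[(a)] for every good pair, $\delta\in\Lambda^\vee$ and $(v_0-T_\delta^3v_0,\,T_\delta^3,\,c_x)\in\mathcal G$ for some $v_0\in(p^{-2}L)^k$;
\item[(b)] if $g=3$, then for every $x$ the least positive power of $(1,c_x)$ in $\Delta$ is the $q$-th, and $(0,1,c_x^q)\in\mathcal G$.
\end{itemize}

\begin{prop}\label{prop-main}
For large $p$, admissible data give a fibration $f:X\to B$ of projective manifolds of dimensions $gk+g-1$ and $g-1$ with the following properties.
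\begin{itemize}
\item[(1)] $f$ satisfies the hypotheses of Proposition \ref{prop-lower} with $A=K_B+k\lambda$. The bundle $K_B$ is ample, and $A^{g-1}\ge K_B^{g-1}\ge cd$.
\item[(2)] $X$ has a K\"ahler metric with $|\sec|\le1$ and volume at most $Cd\,p^{-2k}$.
\item[(3)] If $g=3$, then $\pi_1(X)=\mathcal G/\mathcal N$, where the normal subgroup $\mathcal N$ contains all $(0,1,c_x^q)$ and, for every good cusp pair, contains $(\Z\delta)^k$ and an element lying over $(T_\delta^3,c_x)$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: the family over a cover of $W$.}
Let $\pi:W'\to W$ be the normal finite cover extending $W'^\circ=\widetilde W/\Delta$. A connected component of $\pi^{-1}(E)$ determines a $\Delta$-orbit of cusp pairs. Let $E'_+$ be the union of the components whose pairs are good, and $E'_-$ the union of the others. By (a) and (b), $W'\setminus E'_-$ is smooth. On it, $\pi$ is \'etale away from $D$, and has the local form $y=\varsigma^q$ along $D=\{y=0\}$.

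Consider the torus fibration $(\widetilde W\times V^k)/\mathcal G\to W'^\circ$. By (b) it extends as a smooth fibration across $\pi^{-1}(D\setminus E)$. Near a point of $E'_+$, move the origin of $V^k$ to the point $v_0$ of (a). The family then becomes the pull-back of a standard degeneration, and so extends across $E'_+$.

Two such identifications differ by an element of $\Gamma$ and a translation $v$ with $(T_\delta^3-1)v\in\Lambda^k$. By \eqref{eq-good} this means $v\in\mathcal K_\delta$. So the local extensions glue to a manifold $\mathcal X$, proper over $W'\setminus E'_-$. For the same reason the forms $\Theta_\delta$ near $E'_+$, and $\Theta$ elsewhere, glue to a form $\Theta'$ on $\mathcal X$.

\medskip
\emph{Step 2: a section which separates $E'_+$ from $E'_-$.}
For primitive $\delta$, use the coordinates of Subsection \ref{sub-local} to define
$$e_\delta=\psi(\tau')\,(dZ_1\wedge\dots\wedge dZ_g)^m.$$
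This section of $m\lambda$ over $\mathfrak h_g$ depends only on $\pm\delta$. Since $\det Y=\|\delta\|^{-2}\det Y'$ and $\psi$ is a cusp form, its Hodge norm is at most $C\|\delta\|^{-m}$. So $\sum_\delta|e_\delta|$ converges locally uniformly, because $m>2g$.

On a component over $U_j$ belonging to $\delta$, we may take $(b,\tau')$ in a fixed compact set. The Hodge norm on $V/\R\delta$ is then bounded below by a fixed Euclidean norm. Summing first over the cosets of $\Z\delta$ gives
$$\sum_{\delta'\ne\pm\delta}\|\delta'\|^{-m}\le C\|\delta\|^{-1}.$$
The Hodge norm of $e_\delta$ itself is comparable to $\|\delta\|^{-m}$ there, and $e_\delta$ extends to a frame of $m\lambda$ near $E_j$. Thus $\sum_{\delta'\ne\pm\delta}|e_{\delta'}|=o(|e_\delta|)$ uniformly as $S\to\infty$.

For $g=2$ put $e_x=1$. For $g=3$ put $e_x=(d\xi_x)^m$, where $\xi_x$ is a coordinate on the upper half plane in which $x=\infty$ and $c_x$ is translation by $1$. The hyperbolic norm of $e_x$ is $(\im\xi_x)^m$, so $\sum_x|e_x|$ is a sum of classical convergent Eisenstein series. Near the cusp $x$, the term $e_x$ extends to a frame of $m(K_{\PP^1}+\Sigma)$, and the sum of the norms of the other terms is $o(|e_x|)$.

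Now define
$$\mathcal E=\sum_{(\pm\delta,x)\text{ not good}}e_\delta\,e_x.$$
This is a $\Delta$-invariant holomorphic section of $H$ over $\widetilde W$. In a fixed smooth metric on $H$ over $W$, the preceding estimates give
\begin{equation}\label{eq-Eis}
|\mathcal E|\le C,\qquad \mathcal E=o(1)\ \text{ near }E'_+,\qquad\mathcal E=e_\delta e_x+o(1)\ \text{ near }E'_-,
\end{equation}
where $o(1)\to0$ as $S\to\infty$. These bounds were obtained from the sum over \emph{all} pairs, so they do not depend on $p$ or on the admissible data. By normality, $\mathcal E$ extends to a section of $\pi^*H$ on $W'$. It vanishes on $E'_+$ and has no zeros on $E'_-$.

\medskip
\emph{Step 3: the base $B$.}
For $\varepsilon>0$, let $B$ be the divisor of $\pi^*(\sigma s_0)+\varepsilon\mathcal E$ with $E'_+$ subtracted. We claim that $\varepsilon$ can be fixed, independently of $p$ and the data, so that the following two statements hold.
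\begin{itemize}
\item[(i)] Near $E'_-$, the function $S$ is bounded on $B$ by a fixed constant $S_1$.
\item[(ii)] There are finitely many fixed coordinate polydiscs in $W$, in which $E$ and $D$ are coordinate hyperplanes, with the following property. Each point of $B$ lies well inside one of them, and $B$ has a holomorphic equation $\phi$ there with $|\phi|\le C$ and $|\partial\phi/\partial y_1|\ge c$ at that point. The coordinate $y_1$ does not define $D$, and at points near $E'_+$ it does not define $E$.
\end{itemize}

Near $E'_-$, choose coordinates and frames on $W$ in which $\sigma=z$, and $s_0$ is either $1$ or another coordinate. Take $\phi=zs_0+\varepsilon\mathcal E$. By \eqref{eq-Eis} and the Cauchy estimate in the variable $\log z$, there is a fixed $r_0>0$ such that
$$|\mathcal E|\ge c_0>0,\qquad|z\partial_z\mathcal E|\le c_0/2\qquad\text{for }|z|\le r_0.$$
On $B\cap\{|z|\le r_0\}$ we get $|zs_0|\ge\varepsilon c_0$, which proves (i). There we also have
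$$|z\partial_z\phi|=\varepsilon|\mathcal E-z\partial_z\mathcal E|\ge\varepsilon c_0/2.$$
So (ii) holds in this region with $y_1=z$.

Outside the regions $\{|z|\le r_0/2\}$ around $E'_-$, take $\phi=s_0+\varepsilon\mathcal E/\sigma$. The quotient $\mathcal E/\sigma$ is holomorphic and uniformly bounded; near $E'_+$ this follows from the maximum principle in $z$. The divisor $\{s_0=0\}$ is transverse to all strata of $E+D$. So (ii) follows from the Cauchy estimates once $\varepsilon$ is small and fixed. This proves the claim.

In particular, $B$ is smooth, disjoint from $E'_-$, and transverse to all strata of $E'_+\cup\pi^{-1}(D)$. Let $f:X\to B$ be the restriction of $\mathcal X$ to $B$. Near $E'_+$, the coordinates of $W'$ other than $z$ form part of a coordinate system on $\mathcal X$. So (ii) also shows that $X$ is smooth. It is compact.

\medskip
\emph{Step 4: the metric.}
Fix a K\"ahler form $\omega_W$ on $W$. If $g=3$, let $\rho=-\log|\sigma_D|^2\ge1$ for a fixed norm on the canonical section $\sigma_D$ of $\mathcal O(D)$. On $\mathcal X$, away from the part $\{S>S_1+1\}$ around $E'_-$, put
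$$\omega=\Theta'+C_1\pi^*\omega_W+\dd\kappa_q(\rho),\qquad\kappa_q(\rho)=-\log(1-e^{-\rho/q}).$$
The last term is omitted if $g=2$.

Over each of the finitely many polydiscs of Step 3, the form $\Theta'+C_1\omega_W$ is modelled on one of two fixed forms. One is built from $\Theta$ and is invariant under $V^k$. The other is built from $\Theta_\delta$ and is invariant under $\mathcal K_\delta$. In both cases a fixed compact set meets every orbit. By Proposition \ref{prop-cap}, a fixed large $C_1$ makes all these models K\"ahler. Up to these isometries they are covered by finitely many fixed coordinate charts. The lattice $\Lambda^k$ acts by isometries and has no effect on the local geometry.

Away from $D$, it follows that $\omega$ has local charts of fixed size in which it is uniformly equivalent to the Euclidean metric, with uniformly bounded derivatives. After increasing $C_1$, Lemma \ref{lem-cone} gives such charts near $D$ as well, without changing the coordinate $y_1$. By (ii) and the Cauchy estimates, the hypersurface $X\subset\mathcal X$ has uniformly bounded second fundamental form. The Gauss equation gives $|\sec_{\omega|_X}|\le C$.

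To estimate the volume, first use the lattice $L^k\subset\Lambda^k$ locally over the base. A polydisc disjoint from $D$ has at most $d$ sheets above it. A polydisc meeting $D$ has at most $d/q$ branched sheets above it, each of which needs $Cq$ charts by Lemma \ref{lem-cone}. So $Cd$ charts suffice in all, and by (ii) the hypersurface has bounded volume in each of them. Passing from $L^k$ to $\Lambda^k$ divides the volume by $[\Lambda^k:L^k]=p^{2k}$, since $\omega$ is $\Lambda^k$-invariant. Hence $\Vol(X,\omega)\le Cd\,p^{-2k}$. Rescaling by a fixed constant proves (2).

\medskip
\emph{Step 5: topology.}
The line bundle $\pi^*H-E'_+$ is generated by the equation of $B$ together with the pull-backs of sections of $H-E$. These sections define a morphism $\Phi$ from $W'$ to a projective space, and $B$ is the preimage of a hyperplane. Since $H-E$ is ample and free, $\Phi$ has finite fibers outside $E'_-$. In particular $B$ meets every component of $E'_+$ and of $\pi^{-1}(D)$. A disc in $B$ transverse to $E'_+$ at a general point gives the disc required in Proposition \ref{prop-lower}.

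Put $B^\circ=B\cap W'^\circ$. Since $B$ is compact and transverse to the boundary strata, small neighborhoods of $B$ meet $W'^\circ$ in sets homotopy equivalent to $B^\circ$. By the Lefschetz theorem, $B^\circ$ is connected and $\pi_1(B^\circ)\to\Delta$ is onto. For $g=3$ it is an isomorphism. So the monodromy group has finite index in $\Gamma$, and for $g=3$ we have $\pi_1(f^{-1}(B^\circ))=\mathcal G$.

The kernel $\mathcal N$ of $\mathcal G\to\pi_1(X)$ contains the meridians $(0,1,c_x^q)$. Over a transverse disc at $E'_+$, the manifold $\mathcal U$ is simply connected. So $\mathcal N$ also contains $(\Z\delta)^k$ and the element in (a), for every good cusp pair. This proves (3).

\medskip
\emph{Step 6: the canonical bundle and projectivity.}
On each toric chart $z$ is the product of the coordinates. So $dz\wedge\bigwedge_j(dw_j/w_j)$ is a nowhere vanishing form on $\mathcal T$, and $K_X=f^*(K_B+k\lambda)$. By adjunction,
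$$K_B=\pi^*A_q|_B,\qquad A_q=K_W+(1-1/q)D+H-E.$$
The classes $A_q$ lie in a fixed compact subset of the ample cone. Also $B-\pi^*(H-E)$ is linearly equivalent to an effective divisor. Hence $K_B$ is ample and
$$K_B^{g-1}\ge d\,A_q^{g-1}\cdot(H-E)\ge cd.$$
As $\lambda$ is nef, (1) follows.

Finally, $B$ is projective and the general fibers of $f$ are abelian varieties. The image of $\widetilde W\times\{0\}$ is a finite multisection over $B^\circ$. Its closure is analytic, because in the standard degeneration each $w_j$ is a unit times a rational power of $z$ along it. Thus two general points of the compact K\"ahler manifold $X$ are joined by a chain of curves. By Campana's criterion \cite{Ca}, $X$ is projective.
\end{proof}

\section{Proof of Theorem \ref{thm-gap-a}}\label{sect-gap}
In dimension seven we can determine the order of magnitude of the K\"ahler minimal volume.

\begin{thm}\label{thm-gap}
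For every large prime $p$ there is a projective $7$-fold $X_p$, with semi-ample canonical line bundle and Kodaira dimension one, which satisfies the hypotheses of Proposition \ref{prop-lower} and
$$cp^{-2}\le\MV(X_p)\le Cp^{-2}.$$
\end{thm}

\begin{proof}
Take $g=2$ and $k=3$. Let $\Delta$ be the stabilizer of $\Lambda$ in $\Gamma$, and put $\mathcal G=\Lambda^3\rtimes\Delta$. Call a pair good if $\delta\in\Lambda^\vee$. For such $\delta$, \eqref{eq-good} shows that $T_\delta$ preserves $\Lambda$. So (a) holds with $v_0=0$.

The group $\Gamma$ surjects onto $\Sp_4(\mathbb F_p)$. Hence every $\Gamma$-orbit of primitive vectors meets $\Lambda^\vee$, and the data are admissible. Also, $\Delta$ is the stabilizer of the nondegenerate plane $L_0/pL_0\subset L/pL$, and these planes form a single orbit. Therefore
$$d=\frac{|\Sp_4(\mathbb F_p)|}{|\mathrm{SL}_2(\mathbb F_p)|^2}=p^2(p^2+1).$$
By Propositions \ref{prop-lower} and \ref{prop-main}, $\MV(X_p)$ is comparable to $d\,p^{-6}$.
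\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gap-a}]
Let $Y$ be a product of $n-7$ curves of genus two. Product metrics give $\MV(X_p\times Y)\le Cp^{-2}$. Proposition \ref{prop-lower} applies to $X_p\times Y\to B\times Y$, and gives the remaining assertions.
\end{proof}

\section{Proof of Theorem \ref{thm-sc-a}}\label{sect-sc}
For the untwisted family $\mathcal G=\Lambda^k\rtimes\Delta$, the finite group $(\Lambda/\Lambda^\vee)^k$ survives in the fundamental group. Passing to the corresponding cover would cost more volume than we have gained. The following more precise statement removes this group by twisting.

\begin{thm}\label{thm-sc}
Let $k\ge1$. For every large prime $p\equiv1\pmod 4$ there is a fibration $f:X\to B$ as in Proposition \ref{prop-main}, with $g=3$ and $p\le d\le Cp^{62}$, such that $f_*:\pi_1(X)\to\pi_1(B)$ is an isomorphism and
$$|\pi_1(X)|\le p^{819}.$$
\end{thm}

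The essential point is that the exponents do not depend on $k$.

\begin{proof}
\emph{Step 1: the monodromy group.}
Let $\Gamma_p\subset\Gamma$ be generated by the $T_\delta^3$ with $\delta\in\Lambda^\vee$ primitive. It preserves $\Lambda$ and $\Lambda^\vee$, and acts trivially on $\Lambda/\Lambda^\vee$.

Given a primitive $w\in L$, choose a primitive $\delta\in L_1$ with $\langle\delta,w\rangle=0$. Then
$$T_{\delta+pw}\,T_{\delta-pw}\,T_\delta^{-2}=T_w^{2p^2},$$
and the three factors commute. The vectors $\delta\pm pw$ lie in $\Lambda^\vee$ and are not divisible by $p$, so they are integer multiples of primitive vectors lying in $\Lambda^\vee$. Hence $T_w^{6p^2}\in\Gamma_p$. By Mennicke's theorem \cite{Me}, for $g\ge2$ the $l$-th powers of the primitive transvections generate the principal congruence subgroup of level $l$. Therefore $[\Gamma:\Gamma_p]\le Cp^{42}$.

Put $M=q^{-1}\Lambda^\vee/\Lambda$. Multiplication by $q$ identifies it with $\Lambda^\vee/q\Lambda=L_1/qL_1$, on which $\langle\,,\rangle$ induces a unimodular form modulo $q$. Let $Q=\Sp(M)=\Sp_4(\Z/q)$, so that $|Q|\le p^{20}$. We have a homomorphism $\Gamma_p\to Q$, $\gamma\mapsto\bar\gamma$. It sends $T_\delta^3$ to $T_{\bar\delta}^3$, where $\bar\delta\in L_1/qL_1$ is unimodular.

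The transvections along unimodular vectors are conjugate in $Q$ and have order $q$. Five of them generate $Q$, as is true already in $\Sp_4(\Z)$. Since $3$ is prime to $q$, the same holds for their cubes. In particular $\Gamma_p\to Q$ is onto.

\medskip
\emph{Step 2: the twist.}
Let $\mathcal C$ be the conjugacy class of $(0,T_{\bar\delta}^3)$ in $M^k\rtimes Q$. Its elements have the form $(\bar v-T\bar v,T)$, with $T$ the cube of a transvection. It is closed under inversion, because $T_{\iota\bar\delta}=T_{\bar\delta}^{-1}$ when $\iota^2=-1$ in $\Z/q$.

The group $M^k\rtimes Q$ is generated by $k+5$ elements of $\mathcal C$. To see this, take five that generate $Q$, and conjugate one of them, $T_{\bar\delta}^3$, by $k$ suitable translations. This produces a unit multiple of $\bar\delta$ in each factor of $M^k$, and the $Q$-orbit of $\bar\delta$ generates $M$.

Since $N$ is even and $N\ge2k+10$, we obtain a surjection
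$$\mu:F\to M^k\rtimes Q,\qquad\mu(c_j)\in\mathcal C,\qquad\mu(c_{2i})=\mu(c_{2i-1})^{-1}.$$
Let $\mu_Q:F\to Q$ be its linear part, and define
$$\mathcal G=\big\{(v,\gamma,h)\in((q^{-1}\Lambda^\vee)^k\rtimes\Gamma_p)\times F\ :\ (\bar v,\bar\gamma)=\mu(h)\big\},$$
where $\bar v$ is the image of $v$ in $M^k$. Then
$$\Delta=\{(\gamma,h)\in\Gamma_p\times F:\bar\gamma=\mu_Q(h)\},\qquad p\le d=|Q|\,[\Gamma:\Gamma_p]\le Cp^{62}.$$
Call a pair good if $\delta\in\Lambda^\vee$ and $T_{\bar\delta}^3=\mu_Q(c_x)$. Conditions (a) and (b) follow from $\mu(c_x)\in\mathcal C$.

Recall that the cusp pairs over $E_j$ form a full $\Gamma\times F$-orbit. The group $\Gamma$ surjects onto $\Sp(L/qL)$, and $\mu_Q$ is onto. Consequently every $x$ occurs in a good cusp pair, and so does every primitive $\delta\in\Lambda^\vee$. The data are thus admissible. Let $f:X\to B$ and $\mathcal N$ be given by Proposition \ref{prop-main}.

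\medskip
\emph{Step 3: the lattice $\Lambda^k$ lies in $\mathcal N$.}
The primitive vectors lying in $\Lambda^\vee$ generate it, so $(\Lambda^\vee)^k\subset\mathcal N$.

For $\gamma\in\Gamma_p$ with $\bar\gamma=1$, the formula $\beta_\gamma(v)=\gamma v-v$ defines a homomorphism $\beta_\gamma:M\to\Lambda/\Lambda^\vee$. Since $\Gamma_p$ acts trivially on the target, $\beta_\gamma$ is additive in $\gamma$, and $\beta_{T\gamma T^{-1}}=\beta_\gamma\circ\bar T^{-1}$ for $T\in\Gamma_p$.

Choose $\delta,\delta'\in L_1$ with $\langle\delta',\delta\rangle=1$, and let $e\in L_0$. Put
$$\gamma=T_{\delta+pe}^3T_\delta^{-3},\qquad T=T_{\delta'}^3,\qquad\gamma_1=\gamma T\gamma^{-1}T^{-1}.$$
Then $\bar\gamma=1$, $\beta_\gamma(\delta'/q)=3e/p$, and $(1-T^{-1})(-\delta/q)=3\delta'/q$. Hence
\begin{equation}\label{eq-beta}
\beta_{\gamma_1}(-\delta/q)=\beta_\gamma\big((1-T^{-1})(-\delta/q)\big)=9e/p.
\end{equation}

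The group $\mathcal N$ contains an element of the form $(*,T,c_x)$. Its commutator with $(0,\gamma,1)\in\mathcal G$ is an element $(*,\gamma_1,1)\in\mathcal N$. Since $\mu$ is onto, for every $v\in(q^{-1}\Lambda^\vee)^k$ there is an element $(v,1,h)\in\mathcal G$. A second commutator gives $(\gamma_1v-v,1,1)\in\mathcal N$. By \eqref{eq-beta}, $\mathcal N$ contains $9e/p$ in each of the $k$ factors. These vectors generate $\Lambda/\Lambda^\vee\cong(\Z/q)^2$ as $e$ varies. So $\Lambda^k\subset\mathcal N$.

Every fiber of $f$ is reduced, so the kernel of the surjection $f_*$ is the image of $\Lambda^k$ \cite[Lemma 1.5]{No}. Therefore
$$\pi_1(B)=\pi_1(X)=\Delta/\overline{\mathcal N},$$
where $\overline{\mathcal N}$ is the image of $\mathcal N$ in $\Delta$.

\medskip
\emph{Step 4: the order of the fundamental group.}
Put $K=\ker\mu_Q$ and $F_0=\{h\in F:(1,h)\in\overline{\mathcal N}\}$. Then $F_0\subset K$ is normal in $F$. The group $\overline{\mathcal N}$ contains $(T_\delta^3,c_x)$ for all good cusp pairs, so it projects onto $\Gamma_p$. Hence $\Delta/\overline{\mathcal N}\cong K/F_0$.

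For $h\in K$, the commutator of $(1,h)$ with $(T_\delta^3,c_x)$ shows that $[h,c_x]\in F_0$. Thus $F/F_0$ is a central extension of $Q$ by $K/F_0$, and there is an exact sequence
\begin{equation}\label{eq-five}
H_2(Q,\Z)\longrightarrow K/F_0\longrightarrow(F/F_0)^{ab}.
\end{equation}

Suppose that $E_i$ and $E_j$ belong to the same $\Gamma$-orbit of $\pm\delta$. Choose a conjugate $c_x$ of $c_j$ with $\mu_Q(c_x)=\mu_Q(c_i)$. One vector $\delta$ in that orbit then forms good cusp pairs with both $c_i$ and $c_x$, and so $c_ic_x^{-1}\in F_0$. There are $(3^6-1)/2=364$ such orbits, and $c_j^q\in F_0$ for all $j$. It follows that
$$|(F/F_0)^{ab}|\le q^{364}=p^{728}.$$

A Sylow $p$-subgroup of $Q$ has order $p^{14}$. By Green's bound \cite{Gre}, a group of order $p^l$ has Schur multiplier of order at most $p^{l(l-1)/2}$. So the $p$-part of $H_2(Q,\Z)$ has order at most $p^{91}$. The kernel of $Q\to\Sp_4(\mathbb F_p)$ is a $p$-group, so the prime-to-$p$ part is that of $H_2(\Sp_4(\mathbb F_p),\Z)$, which vanishes for $p\ge5$ \cite{St}. Now \eqref{eq-five} gives $|\pi_1(X)|\le p^{819}$.
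\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sc-a}]
Take $k=441$ in Theorem \ref{thm-sc}, so that $\dim X=3k+2=1325$. Let $\widehat B$ be the universal cover of $B$. Then $\widehat X=X\times_B\widehat B$ is the universal cover of $X$, and it is projective. The metric of Proposition \ref{prop-main} lifts to a K\"ahler metric on $\widehat X$ with $|\sec|\le1$ and volume at most
$$Cp^{819}\,p^{62}\,p^{-882}=Cp^{-1}.$$
The surface $\widehat B$ is simply connected and has ample canonical line bundle. By the Miyaoka-Yau inequality and Proposition \ref{prop-main}(1),
$$b_2(\widehat X)\ge b_2(\widehat B)=c_2(\widehat B)-2\ge\tfrac13K_{\widehat B}^2-2\ge cp-2.$$

Given $n\ge1327$, fix a smooth projective hypersurface $Y$ of dimension $n-1325\ge2$ with $K_Y$ ample, and a K\"ahler metric on it with $|\sec|\le1$. The manifolds $\widehat X\times Y$ are simply connected. As $p\to\infty$, their volumes tend to zero and their second Betti numbers tend to infinity. Proposition \ref{prop-lower} applies to $\widehat X\times Y\to\widehat B\times Y$, and gives the remaining assertions.
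\end{proof}

\appendix

\section{Uniform charts on branched covers}
The potential $\kappa_q$ is the one used in \cite{Gu} to interpolate between conic and cusp metrics. Step 4 of Proposition \ref{prop-main} needs charts as well as a curvature bound, so we include a proof.

\begin{lem}\label{lem-cone}
On a polydisc with coordinates $(y,y')$, $y\in\C$, fix a smooth real function $a$ with $\rho=a-\log|y|^2\ge1$, and a K\"ahler form $\omega_0\ge\pm2\dd a$. Fix a smaller polydisc. For large $q$,
$$\omega_q=\omega_0+\dd\kappa_q(\rho)$$
is a K\"ahler form on the cover $y=\varsigma^q$. The part of the cover over the smaller polydisc is covered by the half-size polydiscs of at most $Cq$ local biholomorphisms $(\nu,y')\mapsto(\varsigma(\nu),y')$, defined on polydiscs of fixed size. In each of them, $\omega_q$ is uniformly equivalent to the Euclidean metric and has uniformly bounded derivatives of every order.
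\end{lem}

\begin{proof}
We have $|\kappa_q'|\le1/\rho$ and $\kappa_q''=(2q\sinh(\rho/2q))^{-2}$. Hence
\begin{equation}\label{eq-cone}
\omega_q\ge\tfrac12\omega_0+\kappa_q''\sqrt{-1}\,\partial\rho\wedge\bar\partial\rho.
\end{equation}
For $\rho\le2q$ we also have $\kappa_q''\ge c\rho^{-2}$ and $|\kappa_q^{(j)}|\le C_j\rho^{-j}$ for $j\ge1$. Fix $\rho_*$ large compared with the local bounds for $a$, and consider a point at which $y=y_0$ and $\rho=\rho_0$.

If $\rho_0\le\rho_*$, use the coordinate $y$ itself. This region needs $Cq$ charts.

If $\rho_*\le\rho_0\le q$, use $y=y_0e^{-\rho_0\nu/8}$ with $|\nu|<1$. Then $\rho/\rho_0\in[\frac12,\frac32]$. Both $y$ and $\rho/\rho_0$ have bounded derivatives in $(\nu,y')$, so $\omega_q$ does too. Since $\partial\rho=\frac{\rho_0}8d\nu+\partial a$, the lower bound follows from \eqref{eq-cone}. The part $2^j\le\rho\le2^{j+1}$ of the cover needs $Cq2^{-j}$ of these charts, which gives $Cq$ in total.

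If $\rho_0\ge q$, use discs of radius $1/10$ in $\varsigma$. On them $|\varsigma|\le4/5$ for large $q$, so $y=\varsigma^q$ has bounded derivatives. The same is true of
$$\kappa_q(\rho)=-\log(1-e^{-a/q}|\varsigma|^2).$$
The last term of \eqref{eq-cone} is at least $c\,|d\varsigma-\varsigma\,\partial a/q|^2$, which gives the lower bound. This region needs only $C$ charts.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ca} F. Campana, \emph{Cor\'eduction alg\'ebrique d'un espace analytique faiblement k\"ahl\'erien compact}, Invent. Math. 63 (1981).

\bibitem{CR} J. Cheeger and X. Rong, \emph{Existence of polarized F-structures on collapsed manifolds with bounded curvature and diameter}, Geom. Funct. Anal. 6 (1996).

\bibitem{CXZ} B.-Y. Chen, Y. Xiong and L. Zhang, \emph{Scalar curvature, volumes and the Bergman kernel}, arXiv:2606.01153.

\bibitem{FR} F. Fang and X. Rong, \emph{Fixed point free circle actions and finiteness theorems}, Commun. Contemp. Math. 2 (2000).

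\bibitem{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse Theory}, Springer, 1988.

\bibitem{Gre} J. A. Green, \emph{On the number of automorphisms of a finite group}, Proc. Roy. Soc. London Ser. A 237 (1956).

\bibitem{Gr} M. Gromov, \emph{Volume and bounded cohomology}, Publ. Math. IH\'ES 56 (1982).

\bibitem{GP} M. Gross and S. Pavanelli, \emph{A Calabi-Yau threefold with Brauer group $(\Z/8\Z)^2$}, Proc. Amer. Math. Soc. 136 (2008).

\bibitem{GTZ} M. Gross, V. Tosatti and Y.G. Zhang, \emph{Collapsing of abelian fibered Calabi-Yau manifolds}, Duke Math. J. 162 (2013).

\bibitem{Gu} H. Guenancia, \emph{K\"ahler-Einstein metrics: from cones to cusps}, J. Reine Angew. Math. 759 (2020).

\bibitem{Kl} H. Klingen, \emph{Introductory Lectures on Siegel Modular Forms}, Cambridge University Press, 1990.

\bibitem{Me} J. Mennicke, \emph{Zur Theorie der Siegelschen Modulgruppe}, Math. Ann. 159 (1965).

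\bibitem{Mu72} D. Mumford, \emph{An analytic construction of degenerating abelian varieties over complete rings}, Compositio Math. 24 (1972).

\bibitem{Mu83} D. Mumford, \emph{On the Kodaira dimension of the Siegel modular variety}, Lecture Notes in Math. 997, Springer, 1983.

\bibitem{No} M. V. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983).

\bibitem{Ro93} X. Rong, \emph{The existence of polarized F-structures on volume collapsed 4-manifolds}, Geom. Funct. Anal. 3 (1993).

\bibitem{Ro02} X. Rong, \emph{Collapsed Riemannian manifolds with bounded sectional curvature}, Proceedings of the ICM 2002, Vol. II; arXiv:math/0304267.

\bibitem{Sc} C. Schnell, \emph{The fundamental group is not a derived invariant}, in: Derived Categories in Algebraic Geometry, European Mathematical Society, 2012.

\bibitem{St} R. Steinberg, \emph{Generators, relations and coverings of algebraic groups, II}, J. Algebra 71 (1981).

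\bibitem{ToZyg} V. Tosatti and Y.G. Zhang, \emph{Infinite-time singularities of the K\"ahler-Ricci flow}, Geom. Topol. 19 (2015).

\bibitem{WoZz} H. Wondo and Z. Zhang, \emph{Independence of singularity type for numerically effective K\"ahler-Ricci flows}, Geom. Topol. 29 (2025).

\bibitem{Zys20} Yashan Zhang, \emph{Infinite-time singularity type of the K\"ahler-Ricci flow}, J. Geom. Anal. 30 (2020).

\bibitem{Zys26} Yashan Zhang, \emph{Compact K\"ahler manifolds with a type-III solution to the K\"ahler-Ricci flow}, arXiv:2611.40611.

\end{thebibliography}

\end{document}
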